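\documentclass[11pt,reqno]{amsproc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title[The rate in the Navier-Stokes Liouville problem]{Failure of the Stokes rate in the Liouville problem for the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q30; Secondary 35B53, 76D17}
\keywords{Navier-Stokes equations, Liouville theorems, Lamb dipole, passive scalars.}

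\begin{document}
\begin{abstract}
The Liouville conjecture for bounded ancient solutions of the 3D Navier-Stokes equations is equivalent to the statement that a mild solution which has been bounded by one for a long time $T$ has a small gradient. For the Stokes system that gradient is $O(T^{-1/2})$. We prove that this \emph{quantitative form of the conjecture is false} for the Navier-Stokes equations: the gradient can be as large as $T^{-1/4}(\log T)^{-2}$, and no H\"older estimate holds at the diffusive length $\sqrt T$. Our solutions are independent of one space variable, and in that class the exponent $1/4$ is \emph{optimal}. The qualitative conjecture is not decided here. The main step is to control the strain at a stagnation point of a viscous Lamb dipole for times within a logarithm of the diffusive time.
\end{abstract}
\maketitle

\section{Introduction}

Koch, Nadirashvili, Seregin, and \v{S}ver\'ak~\cite{KNSS09} showed that rescaling a singularity of the 3D Navier-Stokes equations
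\begin{align}
\p_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0\,,\qquad \div u=0
\label{eq:nse}
\end{align}
produces a bounded mild solution on $\RR^3\times(-\infty,0]$. The \emph{Liouville conjecture}~\cite{KNSS09,SS09} asserts that every such solution is constant.

For the heat equation and the Stokes system, the Liouville theorem follows from an estimate. A solution which has been bounded for a time $T$ varies only over lengths of order $\sqrt{\nu T}$ or more. This paper asks whether the same estimate can underlie the nonlinear problem, and answers that it cannot.

\subsection{Problem setup}

A bounded divergence-free field $u$ on $\RR^3\times[t_0,t_1]$ is a \emph{mild solution} of~\eqref{eq:nse} if
\[
u(t)=e^{\nu(t-t_0)\Delta}u(t_0)-\int_{t_0}^te^{\nu(t-s)\Delta}\mathbb P\div(u\otimes u)(s)\,ds\,,
\]
where $\mathbb P$ is the Leray projector. We take $\nu=1$ and define
\begin{align}
\Lambda(T)=\sup\bigl\{\|\nabla u(\cdot,0)\|_{L^\infty}\colon u\mbox{ is mild on }\RR^3\times[-T,0]\,,\ |u|\le1\bigr\}\,.
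\label{eq:Lambda}
\end{align}
By~\cite[Section~4]{KNSS09}, the solutions in~\eqref{eq:Lambda} satisfy
\begin{align}
|\nabla^ku|\le C_k\qquad\mbox{on }\RR^3\times[-T+1,0]\,,\qquad k\ge1\,.
\label{eq:smoothing}
\end{align}

The Liouville conjecture holds if and only if $\Lambda(T)\to0$ as $T\to\infty$. Indeed, if $\Lambda(T)\to0$, then a bounded ancient mild solution has zero gradient, and is therefore constant. If not, the compactness given by~\eqref{eq:smoothing} yields an ancient mild solution whose gradient is nonzero at the origin.

The shear flows $u=e^{-(t+T)/T}\sin(x_2/\sqrt T)\,e_1$ show that $\Lambda(T)\ge e^{-1}T^{-1/2}$. We call $T^{-1/2}$ the \emph{Stokes rate}.

We write $\Lambda_0(T)\le\Lambda(T)$ for the supremum in~\eqref{eq:Lambda} over solutions independent of $x_3$. Such a field $u=(v,w)$, with values in $\RR^2\times\RR$, is a mild solution exactly when $v$ is a mild solution of the planar equations and $w$ is transported and diffused by $v$. With $\omega=\curl v$, we then have
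\begin{align}
\mathcal L\omega=0\,,\qquad \mathcal Lw=0\,,\qquad \mathcal L:=\p_t+v\cdot\nabla-\nu\Delta\,.
\label{eq:planar}
\end{align}

\subsection{Notation}
\label{sec:notation}

Let $\HH=\{x\in\RR^2\colon x_2>0\}$. We identify a function on $\HH$ with its odd extension in $x_2$. We denote by $G$ the inverse of the Dirichlet Laplacian $-\Delta$ on $\HH$. Its kernel is positive. We set
\[
Kf=(\p_2Gf,-\p_1Gf)\,,\qquad I(f)=\int_\HH x_2f\,dx\,.
\]
Thus $Kf$ is the planar Biot-Savart velocity of the odd extension of $f$, and $I(f)$ is the impulse. The $L^q$ norm is written $\|\cdot\|_q$. In Sections~\ref{sec:aux}--\ref{sec:strain}, norms and integrals are taken over $\HH$. Constants $c,C>0$ are absolute unless stated otherwise.

Let $a$ be the first positive zero of the Bessel function $J_1$. The \emph{Lamb dipole} (see~\cite{MvH94} for its history) is given in polar coordinates by
\begin{align}
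\psi_*=\begin{cases}x_2-\dfrac{2J_1(r)}{J_0(a)}\sin\theta\,,&r\le a\,,\\[2mm] a^2x_2/r^2\,,&r\ge a\,,\end{cases}
\qquad\quad
\omega_*=(\psi_*-x_2)_+\quad\mbox{on }\HH\,.
\label{eq:lamb}
\end{align}
It satisfies $\psi_*=G\omega_*$ and $I(\omega_*)=\mu:=\pi a^2$. The vorticity $\omega_*$ is Lipschitz and compactly supported. Hence $v_*=K\omega_*$ is bounded and of class $C^1$, with bounded gradient, and by~\eqref{eq:lamb} it lies in $H^1$.

For $b\in\RR$ we write $v_*^b=v_*(\cdot-be_1)$, and we define $\omega_*^b$ in the same way. The field $t\mapsto v_*^{t}$ solves the Euler equations.

\subsection{Main result}

\begin{theorem}[{\bf Failure of the Stokes rate}]
\label{thm:main}
There are constants $c,C,T_0>0$ such that the following hold for all $T\ge T_0$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item There is a mild solution $u$ of~\eqref{eq:nse} on $\RR^3\times[-T,0]$, with $\nu=1$ and $|u|\le1$, which is independent of $x_3$, and there are points $x,y$ such that
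\begin{align}
|x-y|\le CT^{1/4}\log T\,,\qquad |u(x,0)-u(y,0)|\ge\frac c{\log T}\,.
\label{eq:main:increment}
\end{align}
In particular,
\begin{align}
\Lambda(T)\ge\Lambda_0(T)\ge c\,T^{-1/4}(\log T)^{-2}\,.
\label{eq:main:lower}
\end{align}
\item We have $\Lambda_0(T)\le C\,T^{-1/4}(\log T)^{3/4}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The scope of Theorem~\ref{thm:main} is as follows.
\begin{itemize}[leftmargin=2em]
\item[(a)] The bound $\Lambda(T)\le CT^{-\gamma}$ is false for every $\gamma>1/4$. By~\eqref{eq:main:increment}, the weaker estimate $|u(x,0)-u(y,0)|\le C_\alpha(|x-y|/\sqrt T)^\alpha$ is false for every $\alpha>0$.
\item[(b)] For flows independent of $x_3$, the theorem determines the rate in the Liouville theorem up to logarithms. Part~(ii) uses standard tools only, and its purpose is to show that part~(i) is sharp in this class.
\item[(c)] The theorem falls short of deciding the Liouville conjecture. We do not know whether $\Lambda(T)\to0$, nor whether fully three-dimensional flows can lower the exponent $1/4$.
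\end{itemize}
\end{remark}

\subsection{From long times to small viscosity}

By scaling, part~(i) is a statement about flows of unit size and small viscosity, observed at times nearly as long as $1/\nu$. For small $\nu>0$ we set
\begin{align}
L=\log(1/\nu)\,,\qquad \delta=L^{-4}\,,\qquad T_\nu=\lfloor\delta/\nu\rfloor\,.
\label{eq:parameters}
\end{align}
One explicit datum serves for all $\nu$.

\begin{theorem}[{\bf Small scales at late times}]
\label{thm:dipole}
Let $u=(v,w)$ be the $x_3$-independent mild solution of~\eqref{eq:nse} with
\[
v(\cdot,0)=v_*\,,\qquad w(\cdot,0)=\sin x_1\,.
\]
Then $|u|\le M$ for all $t\ge0$, where $M\ge1$ is an absolute constant. For every sufficiently small $\nu$ there are $t_*\in[T_\nu/2,T_\nu]$ and $x,y\in\RR^2$ such that
\[
|x-y|\le\sqrt\nu\,,\qquad |w(x,t_*)-w(y,t_*)|\ge c/L\,.
\]
\end{theorem}

We describe the proof. A strain of unit size compresses a scalar to the Batchelor length $\sqrt\nu$~\cite{Batchelor59} in a time of order $L$. Diffusion then erases the contrast, so a flow which stays in one place uses up the scalar near its stagnation points. A dipole travels, and it keeps meeting undisturbed fluid. It compresses that fluid at its front stagnation point.

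The difficulty is to show that this point is still hyperbolic after a time of order $T_\nu$. Gr\"onwall's inequality controls the flow only for times of order $L$. Orbital stability reaches $T_\nu$, but it controls the vorticity only in $L^2$, and a perturbation which is small in $L^2$ can cancel the strain at a point. We obtain one more derivative, on average in time.

From here on, $o(1)$ denotes a quantity which tends to zero as $\nu\to0$, uniformly in all other variables.

\begin{proposition}[{\bf Persistence of the strain}]
\label{prop:strain}
Let $v$ be as in Theorem~\ref{thm:dipole}. There are a function $\xi\colon[0,T_\nu]\to\RR$ with $\xi(0)=0$ and a decomposition $v=v^\flat+K\rho$ on $[0,T_\nu]$ such that
\begin{subequations}
\begin{align}
|\xi(t+s)-\xi(t)-s|&=o(1)\qquad\mbox{for }0\le s\le1\,,
\label{eq:strain:a}\\
\|v(t)-v_*^{\xi(t)}\|_\infty+\|\nabla v^\flat(t)-\nabla v_*^{\xi(t)}\|_\infty&=o(1)\,,
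\label{eq:strain:b}\\
\frac1{T_\nu}\int_0^{T_\nu}\|\rho(t)\|_{H^1}^2\,dt&\le C\delta^{1/3}\,.
\label{eq:strain:c}
\end{align}
\end{subequations}
\end{proposition}

The Lamb dipole is the extremal of a sharp inequality between energy, enstrophy, and impulse. Along the viscous flow, the defect in this inequality has derivative $-2\nu(\|\nabla\omega\|_2^2-\|\omega\|_2^2)$. The defect starts at zero and stays nonnegative, so the time average of $\|\nabla\omega\|_2^2-\|\omega\|_2^2$ is nonpositive.

We show that this difference controls $\|\nabla\rho\|_2^2$, where $\rho$ is the vorticity minus a Lipschitz function of its own stream function in the moving frame. Comparing $\omega$ with this function, instead of with $\omega_*$, gives the rate in~\eqref{eq:strain:c} without a quantitative stability theorem. We need the rate because the embedding of $H^1$ in $L^\infty$ fails by a logarithm.

\subsection{Prior results on Liouville theorems and dipoles}

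The Liouville conjecture is proved in~\cite{KNSS09} for planar flows, for axisymmetric flows without swirl, and for axisymmetric flows with $|u|\le C/r$. Further axisymmetric cases are due to Lei and Zhang~\cite{LZ11} and to Lei, Ren, and Zhang~\cite{LRZ22}. These results are qualitative. We know of no earlier lower bound for $\Lambda(T)$ which improves on the Stokes rate by a power of $T$.

The use of~\eqref{eq:planar} to create small scales in three dimensions goes back at least to DiPerna and Majda~\cite{DM87}. Jeong and Yoneda~\cite{JY21} used it, with a hyperbolic planar flow, to prove enhanced dissipation. Bru\`e and De~Lellis~\cite{BDL23} used it to prove anomalous dissipation with a force. In~\eqref{eq:Lambda} there is no force, and the small scales must be present after a long wait.

The variational characterization of the Lamb dipole is due to Burton~\cite{Burton05} and to Abe and Choi~\cite{AC22}, who proved orbital stability. Gradient growth near the dipole for the Euler equations was obtained by Choi and Jeong~\cite{CJ22}, and by Jeong, Yao, and Zhou~\cite{JYZ25}, who exploit its saddle points. Viscous decay at fixed radius was derived formally by Swaters~\cite{Swaters88}. For a pair of concentrated vortices, Dolce and Gallay~\cite{DG24} justify an expansion up to times $\nu^{-\sigma}$, for every $\sigma<1$. Of these results on dipoles, our proof uses only those of~\cite{AC22}.

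\subsection{Organization of the paper}

In Section~\ref{sec:reduction} we obtain Theorem~\ref{thm:main} from Theorem~\ref{thm:dipole}. Section~\ref{sec:aux} collects the identities and inequalities we need. Proposition~\ref{prop:strain} is proved in Section~\ref{sec:strain}, and Theorem~\ref{thm:dipole} in Section~\ref{sec:compression}.

\section{Reduction to the dipole problem}
\label{sec:reduction}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\nu=\frac12T^{-1/2}(\log T)^{-2}$, so that $L\le\log T$ for large $T$. With $u$, $M$, and $t_*$ from Theorem~\ref{thm:dipole}, set
\[
\widetilde u(x,t)=M^{-1}u\bigl(\nu x/M,\ t_*+\nu t/M^2\bigr)\,.
\]
This is a mild solution with unit viscosity on $[-M^2t_*/\nu,0]$, and $|\widetilde u|\le1$. The interval contains $[-T,0]$, because
\[
\frac{M^2t_*}\nu\ge\frac{\delta}{4\nu^2}=\frac{T(\log T)^4}{L^4}\ge T\,.
\]
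After rescaling, the two points of Theorem~\ref{thm:dipole} are at distance at most $M\nu^{-1/2}\le CT^{1/4}\log T$. This proves~\eqref{eq:main:increment}. The mean value theorem then gives~\eqref{eq:main:lower}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $u=(v,w)$ be admissible for $\Lambda_0(T)$. We first estimate $\omega$ by Nash's entropy method~\cite{Nash58}.

Fix $x_0\in\RR^2$ and $t_1\in[-T/2,0]$, and let $t_2=t_1-T/4$. Let $g$ solve $-\p_tg-v\cdot\nabla g=\Delta g$ on $[t_2,t_1]$, where $g(t_1)$ is the Gaussian density with mean $x_0$ and covariance $T^{-2}\mathrm{Id}$. Each $g(t)$ is a positive probability density. By~\eqref{eq:smoothing}, it obeys the usual Gaussian bounds, which justify the integrations by parts below.

By~\eqref{eq:planar}, the integral $\int\omega g$ does not depend on time. By~\eqref{eq:smoothing}, it differs from $\omega(x_0,t_1)$ by at most $C/T$. Since $|v|\le1$,
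\begin{align}
\Bigl(\int\omega g\Bigr)^2\le\Bigl(\int|\nabla g|\Bigr)^2\le\int\frac{|\nabla g|^2}{g}=\frac d{dt}\int g\log g\,.
\label{eq:entropy}
\end{align}
At time $t_1$ we have $\int g\log g\le C\log T$. The moment $m=\int|x-x_0|^2g$ satisfies $|m'|\le2\sqrt m+4$, so that $m(t_2)\le CT^2$. Among densities with a given second moment, the Gaussian minimizes $\int g\log g$. Hence $\int g\log g\ge-C\log T$ at time $t_2$. Integrating~\eqref{eq:entropy} over $[t_2,t_1]$, we find
\[
\|\omega(t)\|_\infty\le CT^{-1/2}(\log T)^{1/2}\qquad\mbox{for }-T/2\le t\le0\,.
\]

Splitting $v$ at the frequencies $2^{-N}$ and $2^N$ gives
\[
\|\nabla v\|_\infty\le C\bigl(2^{-N}\|v\|_\infty+N\|\omega\|_\infty+2^{-N}\|\nabla^2v\|_\infty\bigr)\,.
\]
With $N=\lceil\log_2T\rceil$, we obtain $\|\nabla v\|_\infty\le B:=CT^{-1/2}(\log T)^{3/2}$ on $[-T/2,0]$.

For large $T$ we have $1\le1/B\le T/2$. On $[-1/B,0]$, put $s=t+1/B$. Then
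\[
\mathcal L\bigl(s|\nabla w|^2+2w^2\bigr)\le(1+2sB-4)|\nabla w|^2\le0\,.
\]
The maximum principle gives $|\nabla w(\cdot,0)|^2\le2B$. Therefore $\|\nabla u(\cdot,0)\|_\infty\le C\sqrt B$, as claimed.
\end{proof}

\section{Planar identities and auxiliary results}
\label{sec:aux}

In the rest of the paper, $(v,w)$ is the solution of Theorem~\ref{thm:dipole}, and $\nu$ is small.

\subsection{Planar identities}

By the classical planar theory, the solution is global and is smooth for $t>0$, and $\omega$ decays rapidly in space. The vorticity is odd in $x_2$, and $v=K\omega$. The maximum principle gives $\omega\ge0$ on $\HH$ and $|w|\le1$. Moreover,
\begin{align}
\|\omega(t)\|_q\le\|\omega_*\|_q\quad(1\le q\le\infty)\,,\qquad I(\omega(t))=\mu\,.
\label{eq:conserved}
\end{align}
The impulse is conserved because $\int v_2\omega=0$ and $\int x_2\Delta\omega=0$. These two identities hold since $G\omega$ and $\omega$ vanish on $\p\HH$. The energy and enstrophy balances are
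\begin{align}
\frac d{dt}\|v\|_2^2=-2\nu\|\omega\|_2^2\,,\qquad \frac d{dt}\|\omega\|_2^2=-2\nu\|\nabla\omega\|_2^2\,.
\label{eq:balances}
\end{align}

\subsection{Bounds for the Biot-Savart operator}

The following estimates are standard. The last one is an inequality of Brezis-Wainger type~\cite{BW80}.

\begin{lemma}[{\bf Biot-Savart estimates}]
Let $f\in L^1\cap L^\infty$ be continuous on $\RR^2$ and odd in $x_2$. Then
\begin{subequations}
\begin{align}
\|Kf\|_\infty&\le C\|f\|_{4/3}^{1/2}\|f\|_4^{1/2}\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}\,,
\label{eq:bs:a}\\
\|\nabla Kf\|_\infty&\le C\|f\|_2^{1/2}\|\nabla f\|_\infty^{1/2}\,,
\label{eq:bs:b}\\
|Kf(x)-Kf(y)|&\le C\|f\|_{H^1}\,h\sqrt{\log(e/h)}\qquad\mbox{if }|x-y|\le h\le1\,.
\label{eq:bs:c}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Splitting the kernel at radius $r$ gives $\|Kf\|_\infty\le C(r^{1/2}\|f\|_4+r^{-1/2}\|f\|_{4/3})$. Optimizing in $r$ and interpolating proves~\eqref{eq:bs:a}.

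The Littlewood-Paley piece of $\nabla Kf$ at frequency $2^j$ is bounded by $C\min\{2^j\|f\|_2,2^{-j}\|\nabla f\|_\infty\}$. Summing over $j\in\mathbb Z$ proves~\eqref{eq:bs:b}.

The left side of~\eqref{eq:bs:c} is at most
\[
C\int_{\RR^2}\min\{h,|k|^{-1}\}\,|\widehat f(k)|\,dk
\le C\|f\|_{H^1}\Bigl(\int_{\RR^2}\frac{\min\{h^2,|k|^{-2}\}}{1+|k|^2}\,dk\Bigr)^{1/2}\,,
\]
and the last integral is at most $Ch^2\log(e/h)$.
\end{proof}

By~\eqref{eq:conserved} and~\eqref{eq:bs:a} we have $\|v(t)\|_\infty\le C$. This proves the bound $|u|\le M$ in Theorem~\ref{thm:dipole}.

\subsection{The variational principle for the Lamb dipole}

Let $\mathcal X$ be the space of all $f\in L^1\cap L^2(\HH)$ with $x_2f\in L^1(\HH)$. For such $f$ we have $\|Kf\|_2^2=\int fGf$. We state the results of Abe and Choi for the dipole~\eqref{eq:lamb}, which in their notation has $\lambda=W=1$.

\begin{theorem}[{\bf Variational characterization}~{\cite[Theorems~1.3 and~1.5]{AC22}}]
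\label{thm:AC}
There is $m_0>0$ such that the following holds for every $m\ge m_0$. The maximizers of $\|Kf\|_2^2-\|f\|_2^2$ on the set
\[
\{f\in\mathcal X\colon f\ge0\,,\ I(f)=\mu\,,\ \|f\|_1\le m\}
\]
are exactly the translates $\omega_*^b$, $b\in\RR$. Every maximizing sequence has a subsequence which, after translations in $x_1$, converges to a maximizer in the norm $\|f\|_2+\|x_2f\|_1$.
\end{theorem}

We define the \emph{defect} to be the quadratic form
\[
\DD(f)=\|f\|_2^2+\mu^{-1}I(f)^2-\|Kf\|_2^2\,,\qquad f\in\mathcal X\,.
\]

\begin{corollary}[{\bf The defect along the viscous flow}]
\label{cor:defect}
We have $\DD(f)\ge0$ for every nonnegative $f\in\mathcal X$. For every $f\in\mathcal X$,
\begin{align}
\|Kf\|_2^2\le\|f\|_2^2+\mu^{-1}\|x_2f\|_1^2\,.
\label{eq:energy}
\end{align}
The solution satisfies
\begin{align}
\sup_{0\le t\le T_\nu}\DD(\omega(t))\le C\delta\,,\qquad
\int_0^{T_\nu}\bigl(\|\nabla\omega\|_2^2-\|\omega\|_2^2\bigr)\,dt\le0\,.
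\label{eq:defect}
\end{align}
\end{corollary}

\begin{proof}
By~\eqref{eq:lamb}, the maximum in Theorem~\ref{thm:AC} equals $\int\omega_*(\psi_*-\omega_*)=\int x_2\omega_*=\mu$, for every $m\ge m_0$. Thus $\DD(\omega_*)=0$, and $\DD(f)\ge0$ whenever $f\ge0$ and $I(f)=\mu$. Homogeneity removes the condition on $I(f)$. Since $G$ has a positive kernel, $\|Kf\|_2\le\|K|f|\|_2$, and~\eqref{eq:energy} follows.

By~\eqref{eq:conserved} and~\eqref{eq:balances},
\[
0\le\DD(\omega(t))=2\nu\int_0^t\bigl(\|\omega\|_2^2-\|\nabla\omega\|_2^2\bigr)\,ds\le2\nu t\|\omega_*\|_2^2\,.
\]
This gives both parts of~\eqref{eq:defect}.
\end{proof}

\section{Persistence of the strain}
\label{sec:strain}

\begin{proof}[Proof of Proposition~\ref{prop:strain}]
All times below lie in $[0,T_\nu]$.

\emph{Step 1: the position of the dipole.}
By~\eqref{eq:conserved} and~\eqref{eq:defect}, any sequence of vorticities $\omega(t_n)$, with viscosities $\nu_n\to0$ and $t_n\le T_{\nu_n}$, is a maximizing sequence in Theorem~\ref{thm:AC}. Here we take $m=\max\{m_0,\|\omega_*\|_1\}$. We may therefore choose $\xi(t)$, with $\xi(0)=0$, so that
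\begin{align}
\|\omega(t)-\omega_*^{\xi(t)}\|_2+\|x_2(\omega(t)-\omega_*^{\xi(t)})\|_1=o(1)\,.
\label{eq:orbital}
\end{align}
No regularity of $\xi$ will be needed. The difference in~\eqref{eq:orbital} is bounded in $L^1\cap L^\infty$, so it is $o(1)$ in $L^{4/3}\cap L^4$. By~\eqref{eq:bs:a} and~\eqref{eq:energy},
\begin{align}
\|v(t)-v_*^{\xi(t)}\|_\infty+\|v(t)-v_*^{\xi(t)}\|_2=o(1)\,.
\label{eq:velocity}
\end{align}

Fix $t$, and compare $v$ with an Euler solution by setting $z(s)=v(t+s)-v_*^{\xi(t)+s}$. The energy estimate for this difference reads
\[
\frac12\frac d{ds}\|z\|_2^2\le\|\nabla v_*\|_\infty\|z\|_2^2+\frac\nu4\|\nabla v_*\|_2^2\,.
\]
Hence $\|z(s)\|_2=o(1)$ for $0\le s\le1$. Together with~\eqref{eq:velocity} at time $t+s$, this gives
\[
\|v_*^{\xi(t+s)}-v_*^{\xi(t)+s}\|_2=o(1)\,.
\]
The function $b\mapsto\|v_*^b-v_*\|_2$ is continuous, vanishes only at $b=0$, and has a positive limit as $|b|\to\infty$. Thus~\eqref{eq:strain:a} holds.

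\emph{Step 2: the vorticity is almost a function of the stream function.}
Fix a time. On $\HH$ we define
\[
\psi=G\omega\ge0\,,\qquad\Psi=\psi-x_2\,,\qquad f=\omega-\Psi_+\,,\qquad A=\{\psi>x_2/2\}\,,
\]
where $\Psi_\pm=\max\{\pm\Psi,0\}$. Note that $-\Delta\Psi=\omega$, that $|\nabla\Psi|\le C$, and that $\Psi=0$ on $\p\HH$.

Hardy's inequality and~\eqref{eq:balances} give $\int\psi^2/x_2^2\le4\|v\|_2^2\le C$. It follows that $|A|\le C$. If $x\in A$, then the Lipschitz bound gives $\psi\ge x_2/4$ on a disc of radius $cx_2$ about $x$. This disc contributes at least $cx_2^2$ to the Hardy integral, so $x_2\le C$ on $A$. Since $v$ tends to zero at infinity, the set $A$ is also bounded. Finally, $\Psi_+$ vanishes outside $A$, and so $\Psi_+\in\mathcal X$.

We claim that
\begin{align}
N:=\|f\|_2^2+\int\omega\Psi_-\le C\delta\,.
\label{eq:EL}
\end{align}
Outside $A$ we have $f=\omega$ and $x_2\le2\Psi_-$. Therefore
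\[
|I(f)|\le C\|f\|_2+2\int\omega\Psi_-\,.
\]
Since $\int\omega\Psi_-\le I(\omega)=\mu$, we obtain $I(f)^2\le CN$. Hence $\DD(f)\le C_0N$ for an absolute constant $C_0\ge1$.

For $0\le s\le1$, the function $\omega-sf=(1-s)\omega+s\Psi_+$ is nonnegative. Corollary~\ref{cor:defect} and $I(\omega)=\mu$ then give
\[
0\le\DD(\omega-sf)=\DD(\omega)-2s\int f(\omega-\Psi)+s^2\DD(f)\,.
\]
The integral equals $N$, because $\omega-\Psi=f+\Psi_-$ and $f\Psi_-=\omega\Psi_-$. The choice $s=1/C_0$ gives $N\le C_0\DD(\omega)$, and~\eqref{eq:EL} follows from~\eqref{eq:defect}.

\emph{Step 3: the gain of one derivative.}
Let $\tau=\delta^{1/3}$. Define $\beta\colon\RR\to\RR$ by $\beta(0)=0$ and $\beta'(s)=\min\{1,s_+/\tau\}$, and set
\[
\rho=\omega-\beta(\Psi)\,,\qquad v^\flat=K\beta(\Psi)\,.
\]
Both $\rho$ and $\beta(\Psi)$ vanish on $\p\HH$. Since $0\le\Psi_+-\beta(\Psi)\le\tau\mathbf 1_A$, the bound~\eqref{eq:EL} gives
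\begin{align}
\|\rho\|_2\le C\delta^{1/3}\,.
\label{eq:rho:L2}
\end{align}

For $t>0$ we expand $\|\nabla\rho\|_2^2$ and integrate the cross term by parts. The field $\beta'(\Psi)\nabla\Psi$ is Lipschitz with bounded support, and $\omega=0$ on $\p\HH$. We obtain
\[
\|\nabla\rho\|_2^2=\|\nabla\omega\|_2^2-2\int\beta'(\Psi)\omega^2+\frac2\tau\int_{\{0<\Psi<\tau\}}\omega|\nabla\Psi|^2+\int\beta'(\Psi)^2|\nabla\Psi|^2\,.
\]
The last term is at most $\|\nabla\Psi_+\|_2^2=\int\omega\Psi_+=\|\omega\|_2^2-\int\omega f$. Consequently,
\begin{align}
\|\nabla\rho\|_2^2\le\|\nabla\omega\|_2^2-\|\omega\|_2^2
+2\int_{\{\Psi<\tau\}}\omega^2-\int\omega f+\frac2\tau\int_{\{0<\Psi<\tau\}}\omega|\nabla\Psi|^2\,.
\label{eq:rho:H1}
\end{align}

We estimate the three integrals in~\eqref{eq:rho:H1}. On $\{\Psi<\tau\}$ we have $\omega\le|f|+\tau\mathbf 1_A$, so the first is at most $C(\delta+\tau^2)$. The second is at most $C\delta^{1/2}$ in absolute value. For the third, we test $-\Delta\Psi=\omega$ against $\min\{\Psi_+,\tau\}$ and find
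\[
E:=\int_{\{0<\Psi<\tau\}}|\nabla\Psi|^2\le\tau\|\omega\|_1\le C\tau\,.
\]
Using $\omega\le\tau+|f|$ once more, we get
\[
\frac1\tau\int_{\{0<\Psi<\tau\}}\omega|\nabla\Psi|^2
\le E+\frac1\tau\|f\|_2\|\nabla\Psi\|_\infty E^{1/2}
\le C\bigl(\tau+\delta^{1/2}\tau^{-1/2}\bigr)\le C\delta^{1/3}\,.
\]
Thus
\[
\|\nabla\rho\|_2^2\le\|\nabla\omega\|_2^2-\|\omega\|_2^2+C\delta^{1/3}\,.
\]
We integrate in time and use~\eqref{eq:defect} and~\eqref{eq:rho:L2}. This proves~\eqref{eq:strain:c}.

\emph{Step 4: the strain of the regular part.}
The function $\beta(\Psi)-\omega_*^{\xi(t)}$ has Lipschitz constant at most $C$. It is $o(1)$ in $L^2$, by~\eqref{eq:orbital} and~\eqref{eq:rho:L2}. Hence~\eqref{eq:bs:b} gives $\|\nabla v^\flat-\nabla v_*^{\xi(t)}\|_\infty=o(1)$. Together with~\eqref{eq:velocity}, this is~\eqref{eq:strain:b}.
\end{proof}

\section{Compression at the stagnation point}
\label{sec:compression}

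We first show that the dipole leaves the scalar ahead of it nearly undisturbed.

\begin{lemma}[{\bf Contrast ahead of the dipole}]
\label{lem:ahead}
There is an absolute constant $R_1>a$ with the following property. For all small $\nu$ and every $t\in[0,T_\nu]$, there are $p_\pm\in[\xi(t)+a,\ \xi(t)+R_1]$ such that
\[
w(p_+,0,t)\ge\tfrac12\,,\qquad w(p_-,0,t)\le-\tfrac12\,.
\]
\end{lemma}

\begin{proof}
Fix $R\ge a+1$ such that $|v_*|\le1/8$ on $\{x_1\ge R-1\}$. Let $\zeta$ be the piecewise linear function with $\zeta(n)=\xi(n)+R$ at the integers $0\le n\le T_\nu$. By~\eqref{eq:strain:a}, we have $\zeta'\ge1/2$ and $|\zeta-\xi-R|\le1$. Put $d=x_1-\zeta(t)$. By~\eqref{eq:strain:b}, $|v|\le1/4$ on $\{d\ge0\}$. On this set, for $\nu\le1/16$,
\begin{align}
\mathcal Le^{-d}=(\zeta'-v_1-\nu)e^{-d}\ge0\,,\qquad
\mathcal L\frac1{1+d}=\frac{\zeta'-v_1}{(1+d)^2}-\frac{2\nu}{(1+d)^3}\ge\frac1{8(1+d)^2}\,.
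\label{eq:barriers}
\end{align}
We use the comparison principle for bounded solutions on $\{d\ge0\}$, on successive unit intervals of time.

The initial vorticity vanishes on $\{d\ge0\}$. The first barrier therefore gives $|\omega|\le\|\omega_*\|_\infty e^{-d}$ there. We deduce that
\begin{align}
|v|\le C(1+d)^{-2}\qquad\mbox{on }\{d\ge0\}\,.
\label{eq:ahead}
\end{align}
It suffices to consider a point $x$ with $d\ge1$. The kernel of $K$ has modulus $y_2/(\pi|x-y||x-\bar y|)$, where $\bar y=(y_1,-y_2)$. Hence the vorticity in $\{y_1\le x_1-d/2\}$ contributes at most $C\mu d^{-2}$ to $|v(x)|$. The remaining vorticity is at most $Ce^{-d/2}$ in $L^\infty$ and at most $C$ in $L^1$. By~\eqref{eq:bs:a}, whose proof does not use continuity, it contributes at most $Ce^{-d/4}$. This proves~\eqref{eq:ahead}.

Now let $q=w-e^{-\nu t}\sin x_1$. Then $q(\cdot,0)=0$, $|q|\le2$, and $|\mathcal Lq|\le|v_1|$. By~\eqref{eq:ahead} and the second barrier in~\eqref{eq:barriers}, there is an absolute constant $C_1$ such that
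\[
|q|\le\frac{C_1}{1+d}\qquad\mbox{on }\{d\ge0\}\,.
\]
Choose $p_\pm$ with $p_\pm-\zeta(t)\in[4C_1,4C_1+2\pi]$ and $\sin p_\pm=\pm1$. Since $e^{-\nu t}\ge e^{-\delta}\ge3/4$, the lemma holds with $R_1=R+1+4C_1+2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dipole}]
The function $V(y)=v_*(y,0)\cdot e_1$ is of class $C^1$. By~\eqref{eq:lamb} it equals $a^2/y^2$ for $y\ge a$. Thus $V(a)=1$ and $V'(a)=-2/a$. We fix $0<r_0\le1/2$ and $\kappa>0$ such that
\begin{align}
V'\le-\frac1a\quad\mbox{on }[a-r_0,a+r_0]\,,\qquad
\frac{V(y)-1}{y-a}\le-\kappa\quad\mbox{on }[a-r_0,R_1+1]\setminus\{a\}\,.
\label{eq:V}
\end{align}
We also fix $S>0$ with $R_1e^{-\kappa S}\le r_0/2$, and we set $\ell=S+4aL$.

\emph{Step 1: a good interval of time.}
The interval $[T_\nu/2,T_\nu]$ contains at least $T_\nu/(4\ell)$ disjoint intervals of length $\ell$. By~\eqref{eq:strain:c}, one of them, say $J=[t_0,t_0+\ell]$, satisfies $\int_J\|\rho\|_{H^1}^2\,dt\le C\delta^{1/3}\ell$. Let
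\[
\gamma(t)=\sqrt L\,\|\rho(t)\|_{H^1}\,.
\]
The Cauchy-Schwarz inequality and~\eqref{eq:parameters} give
\begin{align}
\int_J\gamma\,dt\le C\sqrt L\,\ell\,\delta^{1/6}\le CL^{5/6}\,.
\label{eq:gamma}
\end{align}
By~\eqref{eq:bs:c},
\begin{align}
|K\rho(x,t)-K\rho(y,t)|\le C\gamma(t)h\qquad\mbox{if }|x-y|\le h\mbox{ and }\sqrt\nu\le h\le1\,.
\label{eq:rough}
\end{align}

\emph{Step 2: two particles are trapped.}
The line $\{x_2=0\}$ is invariant under $v$. Let $p_\pm$ be given by Lemma~\ref{lem:ahead} at time $t_0$, and let $X_\pm$ solve
\[
X_\pm'=v_1(X_\pm,0,t)\,,\qquad X_\pm(t_0)=p_\pm\,.
\]
Write $X$ for either trajectory, and put $Y=X-\xi$. Let $\varphi_s$ be the flow of the vector field $V-1$ on $\RR$.

Fix $t$. For $0\le s\le1$, the function $Z(s)=X(t+s)-\xi(t)-s$ satisfies $Z'=V(Z)-1+o(1)$, by~\eqref{eq:strain:a} and~\eqref{eq:strain:b}. Gr\"onwall's inequality and~\eqref{eq:strain:a} give
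\[
Y(t+s)=\varphi_s(Y(t))+o(1)\,.
\]
If $Y(t)\in[a-r_0,R_1+1]$, then~\eqref{eq:V} implies, for the positive and negative parts alike,
\[
(Y(t+s)-a)_\pm\le e^{-\kappa s}(Y(t)-a)_\pm+o(1)\,.
\]
We iterate this in unit steps, starting from $Y(t_0)\in[a,R_1]$. The errors form a geometric series, so by induction
\[
-o(1)\le Y(t)-a\le e^{-\kappa(t-t_0)}(R_1-a)+o(1)\qquad\mbox{on }J\,.
\]
In particular,
\begin{align}
|X_\pm(t)-\xi(t)-a|\le r_0\qquad\mbox{for }t_0+S\le t\le t_0+\ell\,.
\label{eq:trapped}
\end{align}

\emph{Step 3: their distance shrinks to $\sqrt\nu$.}
Let $h=|X_+-X_-|$. By~\eqref{eq:trapped}, $h\le1$ on $[t_0+S,t_0+\ell]$. Suppose that $h>\sqrt\nu$ on this whole interval. On the segment between the two particles we have $\p_1v_1^\flat\le-1/(2a)$, by~\eqref{eq:strain:b},~\eqref{eq:V}, and~\eqref{eq:trapped}. Together with~\eqref{eq:rough}, this gives
\[
h'\le\Bigl(-\frac1{2a}+C\gamma\Bigr)h\,.
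\]
By~\eqref{eq:gamma}, $\log h(t_0+\ell)\le-2L+CL^{5/6}$. For small $\nu$ this contradicts $\log h>-L/2$. Hence there is $t_1\in J$ with
\begin{align}
|X_+(t_1)-X_-(t_1)|\le\sqrt\nu\,.
\label{eq:close}
\end{align}

\emph{Step 4: the scalar along the two trajectories.}
Define
\[
\Theta=\sup\bigl\{|w(x,t)-w(y,t)|\colon t\in J\,,\ |x-y|\le\sqrt\nu\bigr\}\,.
\]
Let $\phi$ be a standard mollifier on $\RR^2$ supported in the disc of radius $\sqrt\nu$, so that $\|\nabla\phi\|_1\le C\nu^{-1/2}$ and $\|\Delta\phi\|_1\le C\nu^{-1}$. The function $\bar w=\phi*w$ satisfies $|\bar w-w|\le\Theta$ for $t\in J$.

Write $P=(X_\pm(t),0)$. From $\mathcal Lw=0$ and $\div v=0$ we obtain
\begin{align*}
\frac d{dt}\bar w(P,t)={}&\int_{\RR^2}\nabla\phi(P-y)\cdot\bigl(v(P)-v(y)\bigr)\bigl(w(y)-w(P)\bigr)\,dy\\
&+\nu\int_{\RR^2}\Delta\phi(P-y)\bigl(w(y)-w(P)\bigr)\,dy\,.
\end{align*}
By~\eqref{eq:strain:b} and~\eqref{eq:rough}, we have $|v(P)-v(y)|\le C(1+\gamma)\sqrt\nu$ whenever $|P-y|\le\sqrt\nu$. The right side is therefore at most $C(1+\gamma)\Theta$ in absolute value. By~\eqref{eq:gamma}, the value of $w$ along each trajectory changes by at most $CL\Theta$ between $t_0$ and $t_1$.

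At time $t_0$ the two values differ by at least $1$, by Lemma~\ref{lem:ahead}. At time $t_1$ they differ by at most $\Theta$, by~\eqref{eq:close}. We conclude that $1\le CL\Theta$. Since $J\subset[T_\nu/2,T_\nu]$, the theorem follows.
\end{proof}

\end{document}
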